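\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\score}{sc}
\DeclareMathOperator{\sel}{sel}
\DeclareMathOperator{\cp}{copy}

\title{Exponential and Tight Quadratic Lower Bounds\\ for the Louvain Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Louvain algorithm is a standard method for finding communities in networks. It starts with every vertex in a community of its own and repeatedly moves a vertex to the neighboring community that increases modularity the most. Its running time is close to linear in experiments, but its worst-case behavior has remained open. We prove that on weighted planar graphs of maximum degree four the algorithm can need exponentially many moves, no matter in which order it visits the vertices. On the same graphs the Leiden algorithm needs exponentially many moves with high probability. For unweighted graphs with $m$ edges we show that the known upper bound of $O(m^2)$ moves is tight, even on trees and again for every order. With the usual random order, the Louvain algorithm takes time $\Omega(m^{5/2})$ on these trees with high probability.
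\end{abstract}

\section{Introduction}
Many algorithms in daily use improve a solution by small changes until no such change helps. They are often much faster than any bound that can be proved for them. For the simplex algorithm with Dantzig's rule~\cite{KM72} and for the $k$-means method~\cite{Vat11}, we know that no polynomial worst-case bound exists.

We consider the same question for the Louvain algorithm, which Blondel, Guillaume, Lambiotte, and Lefebvre~\cite{BGLL08} introduced in 2008. It partitions a weighted graph into communities and aims at high \emph{modularity}~\cite{NG04}, an objective that is NP-hard to maximize~\cite{Bra08}. Its main part is the \emph{local moving phase}. This phase starts from singletons, visits all vertices in rounds, and moves each vertex to its best neighboring community, until no vertex moves any more. By 2023 the algorithm had been cited more than 20{,}000 times, and its running time on benchmarks and real networks is close to linear~\cite{BGL24}. Its best-known successor, the Leiden algorithm of Traag, Waltman, and van Eck~\cite{TWE19}, uses the same moves but schedules them with a queue.

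Little is known about the worst case. In 2015, Lu, Halappanavar, and Kalyanaraman~\cite{LHK15} pointed out that no bound on the number of rounds had been established. For unweighted graphs with $N$ vertices and $m$ edges, every move gains $\Omega(1/m^2)$, so there are $O(m^2)$ moves and rounds; see Bl\"asius and Fischbeck~\cite{BF22}. The same paper reports a family of graphs that needs $\Omega(N)$ rounds, and Cohen-Addad, Kosowski, Mallmann-Trenn, and Saulpic~\cite{CKMS20} state a worst-case running time of $\Omega(N^2)$. We know of no stronger lower bounds, with or without weights. This leaves two questions. Is the number of moves polynomial on weighted graphs, at least for a well-chosen order of the vertices? Can the bound $O(m^2)$ for unweighted graphs be improved?

\subsection{Our contribution}
The answer to both questions is no. Our results hold for every fixed rational resolution parameter $\gamma>0$; ordinary modularity is the case $\gamma=1$. They concern the algorithms in exact arithmetic, without a cutoff for small gains. An \emph{execution} of the Louvain algorithm may use a different order in every round and may break ties arbitrarily.

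\begin{restatable}[Main Theorem 1]{theorem}{thmweighted}\label{thm:weighted}
For every sufficiently large $n$ there is a connected planar graph $G_n$ with $8n+11$ vertices, maximum degree four, and positive integer weights of $O(n)$ bits, on which every execution of the Louvain algorithm makes at least $8(2^n-1)$ moves.
\end{restatable}

The Leiden algorithm may end its local moving phase before it has reached a local optimum. On our graphs this is unlikely to help.

\begin{restatable}{theorem}{thmleiden}\label{thm:leiden}
With probability $1-2^{-\Omega(n)}$, the Leiden algorithm makes at least $8(2^n-1)$ moves on $G_n$.
\end{restatable}

Exponentially large weights are necessary for these two results (Observation~\ref{obs:upper}). Without weights, we determine the worst-case number of moves up to a constant factor.

\begin{restatable}[Main Theorem 2]{theorem}{thmtrees}\label{thm:trees}
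For infinitely many $m$ there is an unweighted tree with $m$ edges on which every execution of the Louvain algorithm makes $\Theta(m^2)$ moves. If all rounds use one uniformly random order, then with probability $1-o(1)$ the algorithm needs $\Omega(m^{3/2})$ rounds, and hence time $\Omega(m^{5/2})$.
\end{restatable}

A lower bound that holds for every order is often derived from a tight PLS-reduction~\cite{JPY88,SY91}. Here a local optimum is trivial to find: if all vertices form one community, then no vertex can move. Moreover, we cannot choose the initial solution. Our graphs therefore have to force the algorithm to build a bad partition by itself, starting from singletons.

\subsection{Related work}
The flip algorithm for Max-Cut has the \emph{all-exp property}: from a suitable initial cut, every pivot rule needs exponentially many steps~\cite{SY91}. Monien and Tscheuschner~\cite{MT10} proved this for maximum degree four, and Michel and Scott~\cite{MS23} gave a simple recursive construction. We borrow the scheme of the latter. One layer runs the next layer several times, and light edges tell it when a run has finished. Heimann, Hoang, and Hougardy~\cite{HHH26} use a similar scheme for 2-opt and for constraint assignment problems. Papp and Wattenhofer~\cite{PW19} prove an exponential bound for all runs of weighted minority processes. If instead all vertices want to agree with their neighbors, as in our setting, then exponentially long sequences are known for a badly chosen order~\cite{FGV16}.

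For the Louvain algorithm, positive results are known in the stochastic block model~\cite{CKMS20}. For the constant Potts model, an alternative to modularity, Felipe, Avrachenkov, and Menasch\'e~\cite{FAM25} give a pseudo-polynomial bound on the number of moves.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} defines the algorithms, and Section~\ref{sec:idea} explains both constructions informally. We build $G_n$ in Section~\ref{sec:constr} and prove Theorems~\ref{thm:weighted} and~\ref{thm:leiden} in Sections~\ref{sec:correct} and~\ref{sec:leiden}. Sections~\ref{sec:tree} and~\ref{sec:treecorrect} contain the proof of Theorem~\ref{thm:trees}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}
We fix a rational number $\gamma>0$, and hidden constants may depend on it. Let $[n]=\{1,\dots,n\}$.

\subsection{Modularity}
Let $G=(V,E)$ be a simple graph with positive edge weights $w$. The weighted degree of a vertex $v$ is $k_v$. The \emph{volume} of $C\subseteq V$ is $\vol(C)=\sum_{v\in C}k_v$, and we put $M=\vol(V)$. We write $w(C)$ for the total weight of the edges inside $C$, and $w(v,C)$ for that of the edges between $v$ and $C$. The parts of a partition $\mathcal P$ of $V$ are called \emph{communities}, and the modularity of $\mathcal P$ is
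\[
Q(\mathcal P)=\sum_{C\in\mathcal P}\left(\frac{2w(C)}{M}-\gamma\,\frac{\vol(C)^2}{M^2}\right).
\]
The \emph{score} of a community $C$ for a vertex $v$ is
\[
\score(v,C)=w(v,C)-\frac{\gamma\,k_v\vol(C\setminus\{v\})}{M},
\]
and we call the subtracted term the \emph{penalty}. Moving $v$ from $A$ to $B$ changes the modularity by $\frac2M(\score(v,B)-\score(v,A))$.

We name communities by \emph{labels}. Initially the label $\ell(v)$ of a vertex $v$ is $v$ itself, and a moving vertex takes the label of its new community. A set is \emph{uniform} if all its vertices have the same label.

\subsection{The Louvain and Leiden algorithms}
A \emph{visit} of $v$ finds a community of maximum score among those that contain $v$ or a neighbor of $v$. If this score is strictly larger than the score of its own community, then $v$ moves there. A vertex is \emph{unstable} if a visit would move it, and \emph{stable} otherwise. Some versions also offer non-adjacent communities and the empty community. Their scores are at most zero, and they will never be chosen in our graphs.

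The local moving phase of the \emph{Louvain algorithm} starts from singletons and proceeds in \emph{rounds}. Each round visits every vertex once. The phase ends after a round without a move, so in the end all vertices are stable.

The local moving phase of the \emph{Leiden algorithm}~\cite{TWE19} starts from singletons and from a first-in first-out queue that holds all vertices in uniformly random order. It removes and visits the first vertex until the queue is empty. When a vertex moves, those of its neighbors that are neither in its new community nor in the queue are appended, in any order. Here round~$1$ consists of the first $|V|$ visits, and round $j+1$ visits the vertices appended during round $j$.

Both algorithms then continue on a contracted graph. All our lower bounds already hold for the first local moving phase, so we analyze only this phase. For comparison we recall the known upper bound.

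\begin{observation}\label{obs:upper}
For integer weights, the Louvain algorithm makes $O(M^2)$ moves in total.
\end{observation}
\begin{proof}
Let $\gamma=a/b$ with positive integers $a,b$. The modularity lies in $[-\gamma,1]$ and is a multiple of $1/(bM^2)$. Every move increases it, and contracting the communities preserves it.
\end{proof}

\section{Overall construction idea}\label{sec:idea}
\subsection{Construction for weighted graphs}
One very heavy edge makes all relevant penalties small. A vertex then takes the label that has the largest weight among its neighbors. With such vertices we build a \emph{wire} $W_i$ that has an input $x_i$ and an output $o_i$. Suppose that the wire has label $\alpha$ and its input changes to $\beta$. Then the wire sends a third label through the smaller wire $W_{i-1}$ and waits for it to arrive. Only then does it send $\beta$ through $W_{i-1}$. So the number of moves doubles with each layer.

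This argument needs a uniform wire. As long as the vertices are singletons, a label can pass quickly. We therefore let a first label fill the wire, and we hold back a second label until that has happened. For this one decision we use the penalty: the weights at a vertex $s$ are balanced so finely that $s$ notices whether a single vertex is missing from the first community.

\subsection{Construction for unweighted graphs}
On a path, the communities are intervals. An end vertex of an interval has one edge to either side, so it moves if this makes the two intervals more equal. This is the rule of the one-dimensional sand pile model~\cite{GK93}. We attach a vertex $z$ of degree $\Theta(\sqrt m)$ to the right end of the path. An interval that contains $z$ has a large volume, and it loses its other vertices to its left neighbor. Then $z$ joins that neighbor, and the process repeats. In this way $\Omega(m)$ intervals are each pulled over a distance of $\Omega(m)$.

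\section{Construction for weighted graphs}\label{sec:constr}
\subsection{Copy and select vertices}
\begin{definition}\label{def:gates}
A vertex $v$ is a \emph{copy vertex}, written $v=\cp(u)$, if $w(vu)\ge e+\frac12$, where $e$ is the total weight of its other edges. Its \emph{target} is $\ell(u)$.

A vertex $v$ is a \emph{select vertex}, written $v=\sel(u_1,u_2;u_0)$, if the weights $w_j=w(vu_j)$ and the total weight $e$ of its other edges satisfy
\[
w_0\ge\max\{w_1,w_2\}+e+\tfrac12\qquad\text{and}\qquad w_1+w_2\ge w_0+e+\tfrac12 .
\]
Its \emph{target} is $\ell(u_1)$ if $\ell(u_1)=\ell(u_2)$, and $\ell(u_0)$ otherwise. A \emph{gate} is a copy vertex or a select vertex.
\end{definition}

The \emph{weight of a label at $v$} is the total weight of the edges from $v$ to vertices with that label.

\begin{observation}\label{obs:margin}
At a gate, the weight of the target exceeds the weight of every other label by at least $\frac12$.
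\end{observation}
\begin{proof}
For a copy vertex this is the definition. Consider a select vertex. If $\ell(u_1)=\ell(u_2)$, then the target has weight at least $w_1+w_2$, and any other label has weight at most $w_0+e$. Otherwise these two bounds are $w_0$ and $\max\{w_1,w_2\}+e$.
\end{proof}

\subsection{Construction of the graph}
Layer $0$ is a single vertex $x_0=o_0$. For $i\in[n]$, layer $i$ has the eight vertices
\[
x_i,\ g_i,\ h_i,\ d_i,\ a_i,\ o_i,\ r_i,\ r_i'.
\]
Layer $n+1$ has the ten vertices $s,s',u,y,c,c',q,q',t,t'$.

Let $U_i=12\cdot7^i$ and $U=U_n$. Each vertex in Table~\ref{tab:gates} is joined to its arguments by edges of the listed weights. There are four more edges, with weights
\[
w(sq)=7U,\qquad w(sy)=2,\qquad w(qt)=1,\qquad w(tt')=b.
\]
The numbers $\eta$ and $b$ are chosen below, with $|\eta|\le\frac14$. The table then shows that all vertices except $s,t,t'$ are gates.

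\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Gate & Weights to the arguments & Weight of the other edges\\
\midrule
$g_i=\sel(h_i,o_{i-1};x_i)$ & $3U_i,\ 2;\ 3U_i+1$ & $0$\\
$h_i=\cp(g_i)$ & $3U_i$ & $2U_i$\\
$d_i=\sel(x_i,h_i;r_i)$ & $2U_i,\ 2U_i;\ 3U_i$ & $6U_{i-1}$\\
$x_{i-1}=\cp(d_i)$ & $6U_{i-1}$ & $5U_{i-1}+11$ \ ($12$ if $i=1$)\\
$a_i=\sel(x_i,o_{i-1};o_i)$ & $10,\ 10;\ 15$ & $0$\\
$o_i=\cp(a_i)$ & $15$ & $12$ \ ($14$ if $i=n$)\\
$r_i=\cp(r_i')$, \ $r_i'=\cp(r_i)$ & $4U_i$ & $3U_i$ and $0$\\
\midrule
$x_n=\cp(s')$ & $6U$ & $5U+11$\\
$s'=\cp(s)$ & $7U+2+\eta$ & $6U+14$\\
$u=\sel(s',o_n;c)$ & $14,\ 14;\ 21$ & $6$\\
$y=\sel(c',u;q')$ & $6,\ 6;\ 9$ & $2$\\
$c=\cp(c')$, \ $c'=\cp(c)$ & $22$ & $21$ and $6$\\
$q=\cp(q')$, \ $q'=\cp(q)$ & $8U$ & $7U+1$ and $9$\\
\bottomrule
\end{tabular}
\caption{The gates of $G_n$, where $i\in[n]$. An edge that appears twice is the same edge.}
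\label{tab:gates}
\end{table}

We call $\{r_i,r_i'\}$, $\{c,c'\}$, and $\{q,q'\}$ the \emph{anchor pairs}. We define the wires and two further sets by
\[
W_0=\{x_0\},\qquad W_i=W_{i-1}\cup\{x_i,g_i,h_i,d_i,a_i,o_i\},
\]
\[
F=W_n\cup\{s',u\},\qquad D=\{q,q',y\}.
\]

\paragraph{Choosing the remaining weights.}
The volume of $D$ depends on neither $\eta$ nor $b$. Let $f$ and $S-1$ be the volumes that $F$ and $V\setminus\{t,t'\}$ have for $\eta=0$. We put
\[
\theta=\frac1{4S^2},\qquad \eta=\theta\left(f-\vol(D)-\tfrac12\right).
\]
Then $|\eta|\le\frac14$, $\vol(F)=f+\eta$, and $\vol(V\setminus\{t,t'\})\le S$. Finally, we choose $b$ such that
\begin{equation}\label{eq:theta}
\gamma k_s/M=\theta .
\end{equation}
This means $M=4\gamma k_sS^2$. For large $n$ we thus have $b>0$, $k_t\ge M/3$, and $\gamma k_q>3$. The weights have a common denominator of $O(n)$ bits. Scaling them to integers does not change modularity, so we work with the unscaled weights.

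\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=1.6pt},scale=1.05]
\node[v,label=above:$x_i$] (x) at (0,2) {};
\node[v,label=above left:$d_i$] (d) at (4,2) {};
\node[v,label=right:$x_{i-1}$] (xx) at (6.5,2) {};
\node[v,label=right:$o_{i-1}$] (oo) at (6.5,0) {};
\node[v,label=below:$a_i$] (a) at (0,0) {};
\node[v,label=below:$o_i$] (o) at (-1.5,0) {};
\node[v,label=below:$g_i$] (g) at (1.8,0.9) {};
\node[v,label=right:$h_i$] (h) at (3.3,1.25) {};
\node[v,label=left:$r_i$] (r) at (4,3.1) {};
\node[v,label=right:$r_i'$] (rr) at (5.3,3.1) {};
\draw[thick] (o)--(a)--(x)--(d)--(xx) (a)--(oo)--(g)--(x) (g)--(h)--(d)--(r)--(rr);
\draw[thick,dashed] (xx)--node[right]{$W_{i-1}$}(oo);
\end{tikzpicture}
\caption{Layer $i$. The dashed line stands for the layers $0,\dots,i-1$.}
\label{fig:layer}
\end{figure}

\begin{lemma}\label{lem:planar}
The graph $G_n$ is connected and planar, and it has $8n+11$ vertices and maximum degree four.
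\end{lemma}
\begin{proof}
Only planarity needs an argument. By induction, the layers $0,\dots,i$ have a plane drawing with $x_i$ and $o_i$ on the outer face: insert the drawing for $i-1$ in place of the dashed line in Figure~\ref{fig:layer}. Now draw the paths $(x_n,s',u,o_n)$ and $(s',s,y,u)$ in the outer face. Draw $(u,c,c',y)$ along the edge $uy$ and $(s,q,q',y)$ along the edge $sy$. The remaining path $(q,t,t')$ is pendant.
\end{proof}

\section{Correctness of the construction for weighted graphs}\label{sec:correct}
The lemmas in this section hold for both algorithms. We first show how labels spread. Then we analyze the wires and the vertex $s$.

\subsection{How labels spread}
\begin{lemma}\label{lem:basic}
No vertex outside $\{t,t'\}$ ever shares a community with $t$ or $t'$. After a visit, a gate has its target as its label. After a visit, $s$ has the label of $s'$, unless $\ell(y)=\ell(q)$, in which case it has the label of $s'$ or that of $q$.
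\end{lemma}
\begin{proof}
We use induction over the visits. By~\eqref{eq:theta}, a vertex $v\notin\{t,t'\}$ has penalty at most $\theta S^2/k_s\le\frac14$ for every community that avoids $t$ and $t'$. Neither $t$ nor $t'$ is an argument of a gate. By Observation~\ref{obs:margin}, the target of a gate therefore has a strictly larger score than any other label.

The neighbors of $s$ are $s'$, $q$, and $y$, and exactly their communities have positive score. If $\ell(y)\ne\ell(q)$, then $\ell(s')$ has weight at least $7U+\frac74$ at $s$, and any other label has weight at most $7U$.

Finally, the score of the community of $q$ for $t$ is at most $1-\gamma k_tk_q/M<0$. The score of its own community is zero if $t$ is alone. It is positive if $t$ and $t'$ have joined, because $\score(t,\{t'\})=\score(t',\{t\})$. So $t$ does not join $q$.
\end{proof}

Hence a copy vertex gets labels only from its argument, a select vertex only from its first and last argument, and $s$ only from $s'$ and $q$. Following these dependencies in Table~\ref{tab:gates} gives (b) and (c) below. Part (a) holds because the first visited vertex of an anchor pair joins the other one, and then both stay.

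\begin{observation}\label{obs:flow}
\begin{enumerate}
\item[(a)] Each anchor pair makes exactly one move. This move is in round $1$ and makes the pair uniform.
\item[(b)] The vertex $h_i$ never has the label $r_i$ or $r_i'$.
\item[(c)] The labels $s$ and $s'$ occur only in $F\cup\{s\}$. The labels $q$ and $q'$ occur only in $D$ until $s$ takes one of them.
\end{enumerate}
\end{observation}

\subsection{The wires}
If $W_i$ is uniform, then all vertices of $W_i\setminus\{x_i\}$ are stable. The converse also holds.

\begin{lemma}\label{lem:stable}
If all vertices of $W_i\setminus\{x_i\}$ are stable, then $W_i$ is uniform.
\end{lemma}
\begin{proof}
This is trivial for $i=0$, so let $i\ge1$. By induction $W_{i-1}$ is uniform. As $x_{i-1}$ and $h_i$ are stable, we have $\ell(o_{i-1})=\ell(d_i)$ and $\ell(g_i)=\ell(h_i)$.

Suppose that $\ell(h_i)\ne\ell(x_i)$. Then $\ell(d_i)=\ell(r_i)$, and so $\ell(o_{i-1})\ne\ell(h_i)$ by Observation~\ref{obs:flow}(b). The target of $g_i$ is then $\ell(x_i)\ne\ell(g_i)$, a contradiction. Hence $g_i$ and $h_i$ have the label of $x_i$. The same follows in turn for $d_i$, $W_{i-1}$, $a_i$, and $o_i$.
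\end{proof}

Let $L_0$ be the empty sequence, and for $i\in[n]$ let
\[
L_i=(d_i,\ x_{i-1},\ L_{i-1},\ g_i,\ h_i,\ d_i,\ x_{i-1},\ L_{i-1},\ a_i,\ o_i).
\]
Then $|L_i|=2|L_{i-1}|+8$, so $|L_i|=8(2^i-1)$.

\begin{lemma}\label{lem:pass}
Let $\alpha$ and $\beta$ be distinct labels outside $\{r_j,r_j' : j\in[i]\}$. Suppose that at some moment after round $1$, the vertex $x_i$ has label $\beta$ and the rest of $W_i$ has label $\alpha$. As long as $x_i$ does not move, the moves in $W_i$ follow $L_i$. That is, after each proper prefix of $L_i$, the next vertex of $L_i$ is the only unstable vertex of $W_i\setminus\{x_i\}$. After all of $L_i$, the wire $W_i$ is uniform with label $\beta$.
\end{lemma}
\begin{proof}
We use induction on $i$, where $i=0$ is trivial. Let $\rho$ be the label of $r_i$. It no longer changes, and it differs from $\alpha$ and $\beta$. The targets of $g_i,h_i,d_i,a_i,o_i$ depend on $W_{i-1}$ only through $o_{i-1}$. The last column below shows which of these five vertices is unstable.
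\[
\begin{array}{l|cccccc|c}
\text{after} & g_i&h_i&d_i&o_{i-1}&a_i&o_i&\text{unstable}\\\hline
\text{no move}&\alpha&\alpha&\alpha&\alpha&\alpha&\alpha&d_i\\
d_i&\alpha&\alpha&\rho&\alpha&\alpha&\alpha&\text{none}\\
x_{i-1},L_{i-1}&\alpha&\alpha&\rho&\rho&\alpha&\alpha&g_i\\
g_i&\beta&\alpha&\rho&\rho&\alpha&\alpha&h_i\\
h_i&\beta&\beta&\rho&\rho&\alpha&\alpha&d_i\\
d_i&\beta&\beta&\beta&\rho&\alpha&\alpha&\text{none}\\
x_{i-1},L_{i-1}&\beta&\beta&\beta&\beta&\alpha&\alpha&a_i\\
a_i&\beta&\beta&\beta&\beta&\beta&\alpha&o_i
\end{array}
\]
In all rows except the second and the sixth, $W_{i-1}\cup\{d_i\}$ is uniform, so all of $W_{i-1}$ is stable. In the second and the sixth row, $x_{i-1}$ is the only unstable vertex of $W_{i-1}$. After its move, we apply the induction hypothesis with the labels $(\alpha,\rho)$ and $(\rho,\beta)$, respectively. The vertex $o_{i-1}$ occurs in $(x_{i-1},L_{i-1})$ only in the last position. So the five vertices stay stable until this sequence is complete, and $x_{i-1}$ does not move again in the meantime. The final move of $o_i$ makes $W_i$ uniform.
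\end{proof}

\subsection{The exponential lower bound}
We say that $s$ \emph{fires} when it takes the label $q$ or $q'$ for the first time. Before that, both $s$ and $s'$ have labels in $\{s,s'\}$.

\begin{lemma}\label{lem:trigger}
Suppose that $s$ has not yet fired. Then it fires at a visit if and only if $\ell(y)=\ell(q)$ and $F$ is uniform.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic} we may assume $\ell(y)=\ell(q)$. The vertex $y$ got this label from $q'$, so the pair $\{q,q'\}$ has already made its move. By Observation~\ref{obs:flow}, the community of $q$ is exactly $D$, and the community $C$ of $s'$ satisfies $C\setminus\{s\}\subseteq F$. From~\eqref{eq:theta} and the choice of $\eta$ we get
\begin{equation}\label{eq:diff}
\begin{split}
\score(s,C)-\score(s,D)&=\eta-\theta\big(\vol(C\setminus\{s\})-\vol(D)\big)\\
&=\theta\big(f-\tfrac12-\vol(C\setminus\{s\})\big).
\end{split}
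\end{equation}
If $F$ is uniform, then $\vol(C\setminus\{s\})=f+\eta$, and the difference is negative. Otherwise $\vol(C\setminus\{s\})\le f+\eta-1$, and the difference is positive.
\end{proof}

\begin{lemma}\label{lem:cases}
Suppose that all gates are stable when the local moving phase ends.
\begin{enumerate}
\item[(a)] If $s$ never fires, then in the end $F$ is uniform and $\ell(y)=\ell(q)$.
\item[(b)] If $s$ fires, then the phase makes at least $8(2^n-1)$ moves.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{lem:stable} and the stability of $x_n$, all of $W_n$ has the label of $s'$. Then so does $u$. This label differs from $\ell(c')$, so $\ell(y)=\ell(q')=\ell(q)$.

(b) When $s$ fires, $F$ is uniform with a label $\alpha\in\{s,s'\}$, and $D$ is uniform with a label $\beta\in\{q,q'\}$. Until $s'$ moves, all other vertices of $F\cup D$ are stable. So is $s$, since the scores in~\eqref{eq:diff} do not depend on the label of $s$. The gate $s'$ is unstable, so it eventually moves to $\beta$. By Lemma~\ref{lem:basic}, both $s$ and $s'$ keep $\beta$ from then on.

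The next move in $W_n$ is therefore that of $x_n$ to $\beta$, and $x_n$ never moves again. It has moved before, because $\alpha$ is not its initial label. Hence round $1$ is over, and Lemma~\ref{lem:pass} applies. Some gate is unstable until all of $L_n$ has been performed.
\end{proof}

\thmweighted*
\begin{proof}
The properties of $G_n$ were shown in Section~\ref{sec:constr}. At the end of the local moving phase, all vertices are stable. If $s$ had not fired, then it would be unstable by Lemmas~\ref{lem:cases}(a) and~\ref{lem:trigger}. So $s$ fires, and Lemma~\ref{lem:cases}(b) gives the bound.
\end{proof}

\section{Extension to the Leiden algorithm}\label{sec:leiden}
The Leiden algorithm does not revisit a vertex just because a volume has changed. This does not affect the gates.

\begin{observation}\label{obs:queue}
Every unstable gate is in the queue.
\end{observation}
\begin{proof}
Initially all vertices are in the queue, and a gate $v$ is stable after its visit. By Observation~\ref{obs:margin}, it is stable exactly if $\ell(v)$ is the heaviest label at $v$. A neighbor that moves into the community of $v$ preserves this. After any other move of a neighbor, $v$ is in the queue.
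\end{proof}

So Lemma~\ref{lem:cases} applies, and it remains to show that $s$ is visited at the right time. This is the purpose of $u$ and $y$. Given a label $\alpha\in\{s,s'\}$, we call a vertex \emph{loyal} if it never leaves $\alpha$ once it has this label.

\begin{lemma}\label{lem:flush}
If $x_i$ is loyal, then $W_i$ is uniform from the first moment at which $o_i$ has the label $\alpha$.
\end{lemma}
\begin{proof}
This is trivial for $i=0$, so let $i\ge1$. The label $\alpha$ reaches $g_i$ and $h_i$ only through $x_i$. When $h_i$ first takes $\alpha$, all of $x_i,g_i,h_i$ therefore have this label, and they keep it. The target of $d_i$ is $\alpha$ from then on and never before. So $d_i$ and $x_{i-1}$ are loyal, and once $x_{i-1}$ has $\alpha$, so do $x_i,g_i,h_i,d_i$.

When $a_i$ first takes $\alpha$, the vertex $o_i$ does not have it yet, so $o_{i-1}$ does. By induction $W_{i-1}$ is uniform from then on, and hence $a_i$ keeps $\alpha$. The vertex $o_i$ takes $\alpha$ only later, and it keeps it as well.
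\end{proof}

\begin{lemma}\label{lem:slow}
With probability $1-2^{-\Omega(n)}$, the vertex $o_n$ has neither of the labels $s$ and $s'$ during the first three rounds.
\end{lemma}
\begin{proof}
Let $\alpha\in\{s,s'\}$. This label reaches $o_i$ only after $a_i$, and it reaches $a_i$ only after $o_{i-1}$. So before it reaches $o_n$, it makes its first arrivals at $x_n,x_{n-1},\dots,x_0$, in this order.

Each visit in a round $j\ge2$ was caused by a visit of a neighbor in round $j-1$. Tracing these causes back to round $1$ gives a vertex that we call the \emph{root} of the visit. Within one round, the roots of successive visits are non-decreasing in the initial order, because the queue is first-in first-out. Let $N_i$ be the set of vertices at distance at most two from $x_i$. Then $|N_i|\le17$, and $N_i$ contains the root of every visit of $x_i$ in the first three rounds. Edges join only equal or consecutive layers, so $N_5,N_{10},N_{15},\dots$ are disjoint.

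Call $j\in[\lfloor n/10\rfloor]$ a \emph{barrier} if all of $N_{10j-5}$ precedes all of $N_{10j}$ in the initial order. These events are independent, and each has probability at least $2^{-34}$. So with probability $1-2^{-\Omega(n)}$ there are at least three barriers. For a barrier $j$, none of the first three rounds visits first $x_{10j}$ and later $x_{10j-5}$. With three barriers, $\alpha$ cannot reach $x_0$ before round $4$.
\end{proof}

\thmleiden*
\begin{proof}
Assume the event of Lemma~\ref{lem:slow}, and suppose that $s$ never fires. Then $\{s,s'\}$ behaves like an anchor pair. Let $\alpha$ be its label after round $1$. Then $s'$ is loyal, and hence so is $x_n$.

Let $\kappa$ be the label of $\{c,c'\}$ after round $1$. In rounds $2$ and $3$ the target of $u$ is $\kappa$. By Observation~\ref{obs:queue}, $u$ has label $\kappa$ after round $2$, and both $u$ and $y$ have it after round $3$. By Lemma~\ref{lem:cases}(a), $u$ moves again. Its next move is to $\alpha$, and at that moment $\ell(o_n)=\alpha$ and $\ell(y)=\kappa$. By Lemma~\ref{lem:flush}, $W_n$ is uniform from then on, and hence so is $F$.

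The target of $y$ is now $\ell(q)$ for the rest of the phase. So $y$ eventually moves to this label and keeps it. After this move $s$ is in the queue, as it is a neighbor of $y$ in a different community. By Lemma~\ref{lem:trigger} it fires at its next visit, a contradiction. The theorem follows from Lemma~\ref{lem:cases}(b).
\end{proof}

\section{Construction for unweighted graphs}\label{sec:tree}
Let $R$ be a sufficiently large multiple of four. Put $n=R^2/2$ and $K=6\lceil\gamma\rceil R$. The tree $T_R$ consists of a path $(p_1,\dots,p_n,z)$, called the \emph{spine}, and of $2R$ stars with $K$ leaves each. The center of one star is joined to $p_1$, and the other $2R-1$ centers are joined to $z$. The tree has $m=n+2R(K+1)=\Theta(n)$ edges, and $M=2m\ge4RK$.

We think of $p_1$ as the left end of the spine, and we call $p_1,\dots,p_n$ the \emph{light} vertices. The \emph{mass} of a subset $C$ of the spine is $\mu(C)=\vol(C)/2$. So each light vertex has mass $1$, and $z$ has mass $R$. A light vertex is \emph{fresh} if it is alone in its community.

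A partition is \emph{regular} if every community either lies within one star or is an interval of the spine of mass at most $2R+1$. Two communities on the spine are \emph{adjacent} if an edge joins them.

\begin{lemma}\label{lem:moves}
In a regular partition, a vertex of a star can move only to a community within that star. The moves of the spine vertices are exactly the following.
\begin{itemize}
\item \emph{Join:} a fresh vertex moves to an adjacent community on the spine of smallest mass.
\item \emph{Transfer:} a light end vertex of a community $A$ with $|A|\ge2$ moves to the community $B$ next to it on the spine, provided that $\mu(B)\le\mu(A)-2$.
\item \emph{Reload:} the vertex $z$ is alone in its community and moves to the community of $p_n$.
\end{itemize}
\end{lemma}
\begin{proof}
For large $R$ we have $\gamma(2K+1)<M$. So for a leaf, the community of its center has positive score. For a center, a community that contains $j\ge1$ of its leaves has score $j(1-\gamma(K+1)/M)>0$. The community of its neighbor on the spine has score at most $1-2\gamma(K+1)/M$, which is smaller.

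A spine vertex has penalty at most $\gamma\cdot2R(4R+2)/M\le\frac12$ for each community on the spine. So the communities of its neighbors on the spine have positive score. The community of a center has at most one edge to the spine, and its volume is at least $K+1>4R+2$. Hence $p_1$ and $z$ always choose the community of their neighbor on the spine.

Any other spine vertex stays if both its neighbors are in its own community. Otherwise it compares two communities that each have one edge to it, and it prefers the one whose remaining vertices have the smaller volume. For an end vertex of $A$, this gives the condition $\mu(B)<\mu(A)-1$.
\end{proof}

A transfer leaves $A$ with mass at least $2$. So none of these moves makes a vertex fresh again.

\section{Correctness of the construction for unweighted graphs}\label{sec:treecorrect}
\subsection{All partitions are regular}
We write $Z$ for the current community of $z$.

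\begin{lemma}\label{lem:regular}
Throughout the local moving phase on $T_R$, the partition is regular, and no light vertex moves into $Z$.
\end{lemma}
\begin{proof}
A \emph{run} is a maximal interval of light vertices that are not fresh, provided that it has a fresh vertex as its right neighbor. Its \emph{length} is its number of vertices, where $p_1$ is counted $n$ times. Let $\mu'(C)=\mu(C\setminus\{p_1\})$. We prove the lemma by induction over the moves, together with two invariants:
\begin{enumerate}
\item[(i)] If a community $C$ lies in a run of length $\lambda$, then $2^{|C|-1}\le\lambda$.
\item[(ii)] We have $\mu'(Z)\le2R$. If $A$ and $B$ are adjacent communities and $A$ is the left one, then $\mu'(A)\le\max\{\mu(B),R\}$.
\end{enumerate}
Both hold initially. Going from right to left, (ii) implies $\mu'(C)\le2R$ for all communities $C$ on the spine. The moves of Lemma~\ref{lem:moves} preserve intervals, so regularity follows from (ii).

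\emph{Invariant (i).} A run after the move consists of earlier runs and of vertices that were fresh. So it suffices to consider the community $C$ that has just received a vertex, and we may assume that it lies in a run of length $\lambda$. If $|C|=2$, then $\lambda\ge2$. Let $|C|\ge3$.

After a transfer, the community that lost the vertex lies in the same run and is at least as large as $C$. After a join of $p_1$, the length of the run has grown by $n$ and has thus at least doubled. Consider a join of $p_j$ with $j>1$. Both communities next to $p_j$ had at least $|C|-1\ge2$ vertices. They lay in two different runs, each of length at least $2^{|C|-2}$, and the move has merged these runs. This proves~(i).

Every run has length at most $2n=R^2$. So a community in a run has mass at most $1+2\log_2R\le R-1$.

\emph{Invariant (ii).} We go through the types of moves.
\begin{itemize}
\item A join of $p_1$ changes no value of $\mu'$. It does not lead into $Z$, because $Z$ is too small to contain $p_2$.
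\item Before a join of $p_j$ with $j>1$, the community to its left is a fresh vertex or lies in a run. So this community and the chosen one have mass at most $R-1$. In particular the chosen one is not $Z$. Afterwards both have mass at most $R$, which preserves~(ii).
\item After a transfer to the left from $A$ to $B$, we have $\mu(B)\le\mu(A)$. In all other inequalities, the left-hand side has not increased and the right-hand side has not decreased.
\item Before a transfer to the right from $A$ to $B$, we have $\mu'(A)>\mu(B)$. So (ii) gives $\mu'(A)\le R$ and $\mu(B)\le R-1$, and in particular $B\ne Z$. If $A$ has a left neighbor $X$, then $\mu(A)=\mu'(A)\le R$, and so $\mu'(X)\le R$. After the move, $\mu'$ is therefore at most $R$ on $X$, $A$, and $B$.
\item Before a reload we have $\mu(Z)=R$, so the community $B$ of $p_n$ satisfies $\mu'(B)\le R$. Afterwards $\mu'(Z)\le2R$.\qedhere
\end{itemize}
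\end{proof}

\subsection{The number of moves}
\begin{lemma}\label{lem:count}
Every execution on $T_R$ makes at least $(n/8-R)(n/2-1)$ moves on the spine.
\end{lemma}
\begin{proof}
We say that a \emph{block} is born when a vertex moves to the community of a fresh vertex, and we identify the block with its label. A block never consists of a single light vertex. So it can disappear only in a reload, at which time it contains $z$.

For $j\in[n/4]$, consider the first move after which $p_{2j}$ and $p_{2j+1}$ are no longer both fresh. Either a vertex has moved to one of them, or one of them has made a join. In the second case a community of mass $1$ was available, so the join led to a fresh vertex. In both cases a block is born. It has two vertices, at least one of them in $\{p_{2j},p_{2j+1}\}$, so it is counted for at most two values of $j$. Hence at least $n/8$ blocks are born within $\{p_1,\dots,p_{n/2+2}\}$.

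In the end all vertices are stable. Then no spine vertex is alone, so $\mu(Z)\ge R+1$. Let $C_1,C_2,\dots$ be the other communities on the spine, from right to left. Since no transfer is possible, we have $\mu(C_j)\ge R+1-j$. As $R+(R-1)+\dots+1>n$, the community $C_R$ does not exist. So at most $R$ communities remain on the spine.

At least $n/8-R$ of the blocks counted above have therefore disappeared. The right end of each of them has advanced from a position at most $n/2+2$ to $z$, which is at position $n+1$. Each step to the right is a move into that block.
\end{proof}

\subsection{The number of rounds}
The \emph{load} of a reload is the number of light vertices in $Z$ directly after it. By regularity, it is at most $R+1$.

\begin{lemma}\label{lem:load}
In every execution on $T_R$ there are at most $n$ reloads, and their total load is $\Omega(n^{3/2})$.
\end{lemma}
\begin{proof}
Joins and reloads decrease the number of communities on the spine, and transfers preserve it. So there are at most $n$ joins and reloads together. By Lemma~\ref{lem:count} there are $\Omega(n^2)$ transfers.

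Let $\Phi$ be the sum of $\mu(C)^2$ over the communities on the spine. Initially $\Phi=n+R^2=3n$. A transfer from $A$ to $B$ decreases $\Phi$ by $2(\mu(A)-\mu(B)-1)\ge2$. A join increases it by at most $4R+2$, and a reload of load $l$ increases it by $2Rl$. Since $\Phi\ge0$, the total load is at least $(\Omega(n^2)-O(nR))/(2R)=\Omega(n^{3/2})$.
\end{proof}

\thmtrees*
\begin{proof}
We take $T_R$. The first statement follows from Lemma~\ref{lem:count} and Observation~\ref{obs:upper}.

For the second statement, call a pair $(p_{2j-1},p_{2j})$ \emph{inverted} if $p_{2j}$ precedes $p_{2j-1}$ in the random order. The pairs are inverted independently with probability $\frac12$. By Hoeffding's inequality and a union bound, the following holds with probability $1-o(1)$: for every $l$ with $n^{1/4}\le l\le n$, the last $l$ light vertices contain at least $l/5$ inverted pairs. Assume that this is the case.

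Consider a reload of load $l\ge n^{1/4}$ that is not the last reload. By Lemma~\ref{lem:regular}, the vertices $p_{n-l+1},\dots,p_n$ leave $Z$ in this order before the next reload. A round must end between the departures of the two vertices of an inverted pair. So at least $l/5$ rounds end between this reload and the next one.

The last reload and the reloads of load below $n^{1/4}$ have total load $O(n^{5/4})$. By Lemma~\ref{lem:load}, the others have total load $\Omega(n^{3/2})$. Hence there are $\Omega(n^{3/2})=\Omega(m^{3/2})$ rounds, and each of them visits all $m+1$ vertices.
\end{proof}

\section{Conclusion}\label{sec:concl}
No order of the vertices makes the Louvain algorithm polynomial on weighted graphs, even on planar graphs of maximum degree four. The queue of the Leiden algorithm does not make it polynomial either. On unweighted graphs the worst-case number of moves of the Louvain algorithm is $\Theta(m^2)$, and trees attain it for every order.

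Several questions remain. For unweighted graphs, the worst-case number of rounds now lies between $\Omega(m^{3/2})$ and $O(m^2)$. In our trees many transfers can take place in the same round, and reaching the upper bound would require a way to make them wait for each other. Our analysis of these trees also does not cover the Leiden algorithm, since a transfer is often enabled by a move at the far end of a community. Finally, we do not know whether Theorem~\ref{thm:weighted} holds for maximum degree three or for trees.

\end{document}
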